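# The exact rate of convergence in total variation in the stable central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Yang proved upper bounds for the total variation distance in the multivariate stable central limit theorem. They assumed a power tail, a local lower bound on the law of the summands, and a regular spectral measure. We treat every law in the domain of attraction of every full stable law, assuming only Prokhorov's necessary condition. We prove expansions of all orders and a necessary and sufficient condition for a prescribed rate. In particular, total variation has the same rates as smooth metrics, with no loss. For power tails we obtain explicit rates for every non-degenerate spectral measure, matching lower bounds in every regime, and exact constants. We also obtain exact asymptotics outside the normal domain of attraction.

## 1. Results

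### 1.1 Setting

Finite signed measures on $\mathbb R^d$ form a commutative Banach algebra under convolution, which we write as a product. Its unit is $1=\delta_0$. Its norm $\|\cdot\|$ is the total variation norm, so that mutually singular probability measures are at distance 2. We identify integrable functions with measures and write $\Lambda(f)=\int f\,d\Lambda$ and $\hat\Lambda(\xi)=\int e^{i\xi\cdot x}\Lambda(dx)$.

Let $|f|_k$ be the largest supremum norm of a partial derivative of $f$ of order $0,\dots,k$, and put
$$\|\Lambda\|_{-k}=\sup\{|\Lambda(f)|: f\in C^k,\ |f|_k\le1\}.$$

Let $X,X_1,X_2,\dots$ be i.i.d. with law $\mu$. Given invertible matrices $A_n$ and vectors $b_n$, let $\mu_n$ be the law of $A_n(X-b_n)$. Then $\mu_n^n$ is the law of the normalised sum. We use two hypotheses.

* **(A)** $\mu_n^n$ converges weakly to a law $G$ that is full, that is, not carried by an affine hyperplane.
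* **(P)** Some convolution power of $\mu$ has a nonzero absolutely continuous part.

The law $G$ is infinitely divisible and has a density. So if (P) fails, then $\|\mu_n^n-G\|=2$ for all $n$. We call the norming *scalar* if $A_n=a_n^{-1}I$ with $a_n>0$. In that case $G$ is $\alpha$-stable for some $\alpha\in(0,2]$.

Write $\hat G=e^{\psi}$ and $\hat G_t=e^{t\psi}$, and define
$$D_n=\|\mu_n^n-G\|,\qquad \Delta_n=n(\mu_n-G_{1/n}),\qquad \ell_n=\|\Delta_nG\|,\qquad w_{n,k}=\|\Delta_n\|_{-k}.$$
We want to determine $D_n$. The quantities $\ell_n$ and $w_{n,k}$ involve only one summand.

### 1.2 Previous results

Condition (P) and the qualitative statement $D_n\to0$ go back to Prokhorov [Pr]. For Gaussian limits, Bally and Caramellino [BC] proved expansions in total variation under moment assumptions.

For stable limits, Rachev and Yukich [RY] proved polynomial upper bounds when $\mu$ is already sufficiently close to $G$, both in total variation and in a convolution-type metric. Maejima and Rachev [MR] studied strictly operator-stable limits by the method of probability metrics.

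The strongest multivariate result that I know without a closeness assumption is Theorem 1.1 of Li, Xu and Yang [LXY]. It assumes:

1. a power tail with polynomial remainder, in a form stronger than (T) below;
2. that $\mu$ dominates a multiple of Lebesgue measure on a ball;
3. that the spectral measure either has a density bounded above and below, or is symmetric and satisfies a growth condition on balls;
4. that the spectral measure has mean zero if $\alpha=1$.

Its bounds are recalled after Theorem 3. A matching lower bound is proved in [LXY] for the isotropic Pareto law.

In dimension one, two-sided bounds, exact rates and expansions are known, mainly for distribution functions and densities [Ha, CW, dHP, KK]. Rates in Wasserstein-type distances are proved in [Xu, CNXY, CNXYZ, ACDH]. The regularisation lemmas of [BCP] convert smooth distances into total variation under non-degeneracy assumptions, but lose a small power.

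### 1.3 General theorems

Constants $c,C>0$ may depend on $\mu$, on the norming, and on fixed parameters such as $k$ and $s$. They never depend on $n$.

**Theorem 1 (expansion).** *Assume (A) and (P), and fix integers $k\ge2$ and $s\ge0$.*

*(a) For $n>s$,*
$$\Big\|\mu_n^n-\sum_{j=0}^{s}\binom nj n^{-j}\Delta_n^j\,G_{1-j/n}\Big\|\le C\big(w_{n,k}^{s+1}+e^{-cn}\big).\tag{1.1}$$
*In particular $D_n\le C(w_{n,k}+e^{-cn})$. Moreover,*
$$\|\mu_n^n-G-\Delta_nG\|\le C\big(w_{n,k}^2+w_{n,k}/n+e^{-cn}\big).\tag{1.2}$$

*(b) There are $\beta,c,C>0$ such that, whenever $R\ge1$ and $\eta:=R^k(w_{n,k}+1/n)\le1$,*
$$\|\mu_n^n-G-\Delta_nG\|\le C\eta\,\ell_n+Ce^{-cR^\beta}.$$

Call a positive sequence $r_n\to0$ *admissible* if $r_m\le Cr_n$ for $n/2\le m\le n$. Every regularly varying null sequence is admissible. An admissible sequence satisfies $r_n\ge cn^{-C}$.

**Theorem 2 (necessary and sufficient conditions).** *Assume (A) and (P) with scalar norming, and let $(r_n)$ be admissible. There is $k_0$, depending only on $d$ and $(r_n)$, such that the following holds for all $j\ge0$ and $k\ge k_0$. If one of the four sequences*
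$$D_n,\qquad \|\mu_n^n-G\|_{-j},\qquad \ell_n,\qquad w_{n,k}\tag{1.3}$$
*is $O(r_n)$, then all four are, and*
$$D_n=\ell_n+O(r_n^2+r_n/n).$$
*If in addition one of them is $o(r_n)$ along a subsequence, then all four are $o(r_n)$ along that subsequence. Consequently, if one of the four is $\asymp r_n$, then all are.*

The bounded Lipschitz and Lévy–Prokhorov distances lie between multiples of $\|\cdot\|_{-1}$ and $\|\cdot\|$, so they can be added to the list (1.3). Also, under (P), every admissible upper bound in Wasserstein-1 distance holds in total variation.

**Corollary.** *(i) Assume (A) and (P) with scalar norming. If $D_n$ or $\ell_n$ is $O(n^{-\rho})$ for some $\rho>0$, then*
$$D_n=\big(1+O(n^{-c})\big)\,\ell_n+O(e^{-n^c}).$$

*(ii) Let $G$ be full and strictly $\alpha$-stable, and take $a_n=n^{1/\alpha}$, $b_n=0$. For every law $\mu$ and every $\rho>0$,*
$$D_n=O(n^{-\rho})\iff \text{(P) holds and }\|(\mu-G)G_n\|=O(n^{-1-\rho}).$$

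Part (i) applies to every law covered by [LXY]. It identifies the distance itself, even when the tail oscillates. Part (ii) shows that a convolution condition of the kind used in [RY] is necessary and sufficient, with no smallness assumption.

### 1.4 Explicit rates and constants

Let $0<\alpha<2$, and let $\nu$ be any finite measure on the unit sphere whose support spans $\mathbb R^d$. In polar coordinates $x=r\theta$, set
$$\Pi(dr,d\theta)=\alpha r^{-1-\alpha}dr\,\nu(d\theta),\qquad \psi(\xi)=\int\big(e^{i\xi\cdot x}-1-i\xi\cdot x\,\mathbf 1_{|x|\le1}\big)\Pi(dx).$$
Let $G$ be the stable law with exponent $\psi$. Put $\bar\nu=\int\theta\,\nu(d\theta)$. For $\alpha\ne1$ put $\kappa=\alpha\bar\nu/(1-\alpha)$; then $G\delta_\kappa$ is strictly stable.

For $r>0$ define a signed measure on the sphere by
$$\tau_r(B)=(\mu-\Pi)\{x:|x|>r,\ x/|x|\in B\}.$$
The tail condition, with a parameter $\gamma>0$, is:

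* **(T)** $\|\tau_r\|\le Cr^{-q}$ for $r\ge1$, where $q=\alpha+\gamma$.

In Theorems 3 and 4 we take $a_n=n^{1/\alpha}$ and $b_n=\mathbb E[X;\,|X|\le a_n]$. For $n\ge2$ define
$$e_n=\begin{cases}n^{-\gamma/(1-\gamma)},&q<1,\\ n^{-\gamma/\alpha}\log n,&q\in\{1,2\},\\ n^{-\gamma/\alpha},&1<q<2,\\ n^{-(2-\alpha)/\alpha},&q>2,\end{cases}\qquad
\sigma_n=\begin{cases}n^{-1},&\alpha<1,\\ n^{-1},&\alpha=1,\ \bar\nu=0,\\ n^{-1}\log^2n,&\alpha=1,\ \bar\nu\ne0,\\ n^{-(2-\alpha)/\alpha},&\alpha>1.\end{cases}$$

**Theorem 3 (optimal rates).** *(a) Under (T) and (P), $D_n\le C(e_n+\sigma_n)$.*

*(b) For every $\alpha,\gamma,\nu$ there is a law satisfying (T) and (P) for which*
$$\limsup_{n\to\infty} D_n/(e_n+\sigma_n)>0 .$$
*This remains true when $D_n$ is replaced by its infimum over all $a_n>0$ and $b_n\in\mathbb R^d$, except possibly when $d=1$, $\alpha=1/2$ and $\nu$ is carried by one point.*

**Comparison with [LXY].** Under assumptions 1–4, [LXY] obtain the bound $C(e_n+\sigma_n)$ for $\alpha\ge1$, and for $\alpha<1$ under a further symmetry condition. For general $\alpha<1$ their bound has the extra term $n^{-(1-\alpha)/\alpha}$. Section 6.2 deduces their whole theorem, with their normalisation, from Theorem 3(a). Theorem 3 adds the following.

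* Assumptions 3 and 4 are removed, and assumption 2 is replaced by the necessary condition (P). One-sided laws, atomic spectral measures and skewed 1-stable limits are now covered.
* Centring by the truncated mean removes the extra term. For $1/2<\alpha<1$ and $\gamma>1-\alpha$, the exponent improves from $(1-\alpha)/\alpha$ to $\min(1,\gamma/\alpha)$. For example, when $\alpha=0.9$ and $\gamma=1$, the rate $n^{-1/9}$ becomes $n^{-1}$.
* Every exponent and every logarithm in $e_n+\sigma_n$ is shown to be optimal.

For a function $P$, let $\Phi_P$ denote the function with Fourier transform $Pe^{\psi}$. The functions $\Phi_P$ below are integrable. Where needed, put
$$b=\lim_n b_n,\qquad \Sigma=\lim_{t\to\infty}\int_{|x|\le t}xx^{\mathsf T}(\mu-\Pi)(dx).$$
These limits exist in the cases where they are used.

**Theorem 4 (exact constants).** *Assume (T) and (P). In each case below, $(\mu_n^n-G)/\sigma_n\to\Phi_P$ in total variation norm. Hence $D_n/\sigma_n\to\|\Phi_P\|$.*

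| Case | $P(\xi)$ |
|---|---|
| $\alpha<1,\ \gamma>\max(\alpha,\frac12)$ | $-\frac12(\psi(\xi)+i\kappa\cdot\xi)^2$ |
| $\alpha=1,\ \bar\nu=0,\ \gamma>1$ | $-\frac12\xi^{\mathsf T}\Sigma\xi-\frac12(\psi(\xi)+ib\cdot\xi)^2$ |
| $\alpha=1,\ \bar\nu\ne0,\ \gamma\ge1$ | $\frac12(\bar\nu\cdot\xi)^2$ |
| $\alpha>1,\ \gamma>2-\alpha$ | $-\frac12\xi^{\mathsf T}\Sigma\xi+\frac12(b\cdot\xi)^2$ |

For example, take the density $\frac12x^{-2}\mathbf 1_{|x|>1}$ on $\mathbb R$. Then $\psi(\xi)=-\frac\pi2|\xi|$, $b=0$ and $\Sigma=-1$. So $\Phi_P=\frac{\pi^2-4}{8}p''$, where $p$ is the Cauchy density of scale $\pi/2$. Since $\|p''\|=4\max|p'|=6\sqrt3/\pi^3$,
$$nD_n\to\frac{3\sqrt3\,(\pi^2-4)}{4\pi^3}.$$
For this law [LXY] showed that the order is $n^{-1}$ and not $n^{-1}\log^2n$. By the third row of the table, $n^{-1}\log^2n$ is the exact order in the skewed case that they exclude, whenever $\gamma\ge1$.

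**Theorem 5 (non-normal attraction).** *Suppose that $\mu(dx)=L(|x|)\Pi(dx)$ on $\{|x|>r_0\}$, where $r_0>0$ and $L$ is positive and $C^1$ on $[r_0,\infty)$. Suppose that $\varepsilon(r)=rL'(r)/L(r)$ has no zeros and tends to $0$, and that $|\varepsilon|$ is slowly varying. Choose $a_n\to\infty$ with $nL(a_n)=a_n^\alpha$ for large $n$, and put $b_n=\mathbb E[X;|X|\le a_n]$. Then, in total variation norm,*
$$\frac{\mu_n^n-G}{\varepsilon(a_n)}\to\Phi_P\neq0,\qquad P(\xi)=\int\big(e^{i\xi\cdot x}-1-i\xi\cdot x\,\mathbf 1_{|x|\le1}\big)\log|x|\;\Pi(dx).$$

For $L(r)=(\log r)^\lambda$ with $\lambda\ne0$, this gives $D_n\sim\alpha|\lambda|\,\|\Phi_P\|/\log n$.

**Method.** The main step is Lemma 3: the qualitative statement $D_n\to0$ already forces stretched-exponential decay of the high frequencies of $\mu_n^n$, in total variation norm. Its proof raises a block error to a power, a device also used in [LXY]. Here the number of blocks grows with the frequency, and no induction on $\alpha$ is needed. Low frequencies are handled by power series in the convolution algebra, as in the Wiener–Lévy theorem. The algebraic form of (1.1) is Bergström's [Be].

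## 2. Preliminaries

We use three standard facts; see [MS, Sa].

* **(F1)** A limit $G$ as in (A) is operator-stable. It is infinitely divisible [Sh] and absolutely continuous [Hu].
* **(F2)** *Convergence of types.* If $Y_n$ and $B_nY_n+y_n$ both converge in law to full limits, with $B_n$ invertible, then $(B_n)$ is relatively compact in $GL_d(\mathbb R)$.
* **(F3)** For scalar norming, $(a_n)$ is regularly varying with index $1/\alpha\ge1/2$. For each $\lambda>0$ there is a vector $y_\lambda$ with $\psi(\lambda\xi)=\lambda^\alpha\psi(\xi)+iy_\lambda\cdot\xi$. Also $\operatorname{Re}\psi(\xi)<0$ for $\xi\ne0$.

Under (A), the continuous logarithms of $\hat\mu_n^n$ converge locally uniformly to $\psi$. Hence $\mu_n^m\to G_t$ weakly when $m/n\to t$.

Conversely, since $|x^n-y^n|\le n|x-y|$ on the unit disc, we have $|\hat\mu_n^n-\hat G|\le|\hat\Delta_n|$. So, for a given full stable $G$, either of $w_{n,k}\to0$ and $\ell_n\to0$ implies (A).

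**Frequency cutoffs.** Fix a real even Schwartz function $\phi$ with $\hat\phi=1$ on $\{|\xi|\le1\}$ and $\hat\phi=0$ on $\{|\xi|\ge2\}$. Put $\phi_R(x)=R^d\phi(Rx)$. Then $\|\phi_R\|=\|\phi\|$, and $\phi_R\phi_{R'}=\phi_R$ if $R'\ge2R$. We write
$$v_n(R)=\|\Delta_n\phi_R\|.$$
For every finite signed measure $\Lambda$,
$$\|\Lambda\phi_R\|\le CR^k\|\Lambda\|_{-k}\qquad(R\ge1,\ k\ge0),\tag{2.1}$$
$$\|\Lambda\|_{-k}\le C\sum_{i\ge0}2^{-ik}\|\Lambda\phi_{2^i}\|\qquad(k\ge1).\tag{2.2}$$

Inequality (2.1) follows from $|f*\phi_R|_k\le CR^k|f|_0$. For (2.2), let $|f|_k\le1$. All moments of $\phi$ of positive order vanish, so Taylor's formula gives $|f-f*\phi_R|_0\le CR^{-k}$. Thus $f=\sum_i f_i$ uniformly, where $f_0=f*\phi_1$, $f_i=f*(\phi_{2^i}-\phi_{2^{i-1}})$ and $|f_i|_0\le C2^{-ik}$. Finally, $\Lambda(f_i)=(\Lambda\phi_{2^{i+1}})(f_i)$.

**The generator.** Let $\mathcal L$ be the generator of $(G_t)$ and $\mathcal L^*$ its formal adjoint. By the Lévy–Khintchine formula, $|\mathcal Lf|_k\le C|f|_{k+2}$, and $\frac d{dt}G_t(f)=G_t(\mathcal Lf)$ when $|f|_2<\infty$. In particular $\|G_t-1\|_{-2}\le Ct$.

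The same formula bounds the $L^1$ norm of $\mathcal L^*u$ by the $L^1$ norms of the derivatives of $u$ of order at most 2. Also $\widehat{\mathcal L^*u}=\psi\hat u$. So for $R\ge1$ the function $H_R=\mathcal L^*\phi_{2R}$ satisfies
$$\|H_R\|\le CR^2,\qquad \hat H_R=\psi\ \text{ on }\{|\xi|\le2R\}.\tag{2.3}$$
Exponentials of $H_R$ are taken in the convolution algebra.

## 3. High frequencies

In this section (A) and (P) hold.

**Lemma 1.** *There are $M\ge2$ and $\beta\in(0,1]$ such that $\|A_mA_n^{-1}\|\le M$ for $n/2\le m\le n$, and $\|A_mA_n^{-1}\|\le M(n/m)^{1/\beta}$ for all $m\le n$.*

*Proof.* If the first bound fails, the norms tend to infinity along a sequence with $n\to\infty$ and $m/n\to t\in[1/2,1]$. The law $\mu_n^m$ is an affine image of $\mu_m^m$ with linear part $A_nA_m^{-1}$. These laws converge to the full laws $G_t$ and $G$, which contradicts (F2).

For the second bound, pass from $n$ to $m$ in at most $\lceil\log_2(n/m)\rceil$ steps, each of ratio at most 2, and take $\beta=1/\log_2M$. ∎

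The next lemma is Prokhorov's theorem in the present setting. We include a proof for completeness.

**Lemma 2.** $D_n\to0$.

*Proof.* We first show that
$$|\hat\mu_n(\xi)|^n\le C\big(e^{-c|\xi|^\beta}+e^{-cn}\big).\tag{3.1}$$
Since $G$ has a density, there is $m_0$ such that $|\hat\mu_m(y)|^m\le e^{-c}$ for $m\ge m_0$ and $1\le|y|\le M$.

We may assume $n\ge m_0$ and $|\xi|\ge1$. Put $\xi_m=(A_nA_m^{-1})^{\mathsf T}\xi$. Then $\xi_n=\xi$, $|\hat\mu_n(\xi)|=|\hat\mu_m(\xi_m)|$ and $|\xi_{m+1}|\le M|\xi_m|$. There are two cases.

* Some $m\in[m_0,n]$ has $|\xi_m|\le M$. For the largest such $m$ we have $|\xi_m|\ge1$, so $|\hat\mu_n(\xi)|^n\le e^{-cn/m}$. Lemma 1 gives $|\xi|\le M^2(n/m)^{1/\beta}$, and (3.1) follows.
* Otherwise $|\xi_{m_0}|>1$. By (P) and the Riemann–Lebesgue lemma, $\sup_{|y|\ge1}|\hat\mu_{m_0}(y)|<1$. So $|\hat\mu_n(\xi)|^n\le e^{-cn}$.

By (P), some power of $\mu$ dominates a nonzero bounded integrable function $u\ge0$. Hence for some $n_1$ we have $\mu^{n_1}=u*u+\zeta$ with $\zeta\ge0$ and $\|\zeta\|<1$.

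Put $l=\lfloor n/(2n_1)\rfloor$. Let $Q_n\ge0$ be the image of $(\mu^{n_1l}-\zeta^l)\mu^{n-n_1l}$ under $x\mapsto A_n(x-nb_n)$. Then $\|\mu_n^n-Q_n\|=\|\zeta\|^l\to0$. Since $|\hat\mu^{n_1l}-\hat\zeta^l|\le|\hat u|^2/(1-\|\zeta\|)$, (3.1) gives
$$|\hat Q_n(\xi)|\le C|\hat u(A_n^{\mathsf T}\xi)|^2|\hat\mu_n(\xi)|^{n/2}\le Ce^{-c|\xi|^\beta}+Ce^{-cn}|\hat u(A_n^{\mathsf T}\xi)|^2 .$$
The last term has integral $Ce^{-cn}|\det A_n^{-1}|$, which tends to 0 by Lemma 1 with $m=1$.

Also $\hat Q_n\to\hat G$ locally uniformly. Therefore $\hat Q_n\to\hat G$ in $L^1$, and the densities converge uniformly. Scheffé's lemma completes the proof. ∎

**Lemma 3.** *Uniformly in $R\ge1$, $j\ge n/4$ and $t\ge1/4$,*
$$\|\mu_n^j(1-\phi_R)\|\le Ce^{-c\min(R^\beta,\,n)},\qquad \|G_t(1-\phi_R)\|\le Ce^{-cR^\beta}.$$

*Proof.* Since $G$ has a density, there is $R_0\ge1$ with $\|G(1-\phi_{R_0})\|\le1/4$. By Lemma 2 there is $m_0$ with
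$$\|\mu_m^m(1-\phi_{R_0})\|\le1/2\qquad(m\ge m_0).$$
We may assume $n\ge m_0$ and $R\ge2R_0M$. Put
$$m=\max\big(m_0,\ \lceil n(2R_0M/R)^\beta\rceil\big)\le n.$$

Let $B=A_nA_m^{-1}$, and let $\chi$ be the image of the measure $\phi_{R_0}$ under $B$. The law $\mu_n^m$ is a translate of the image of $\mu_m^m$ under $B$. Hence $\|\mu_n^m(1-\chi)\|\le1/2$.

Lemma 1 gives $\|B^{-1}\|\le R/(2R_0)$. So $\hat\chi(\xi)=\hat\phi(B^{\mathsf T}\xi/R_0)$ vanishes for $|\xi|\ge R$, which implies $\chi(1-\phi_R)=0$. With $l=\lfloor j/m\rfloor$ we obtain
$$\mu_n^j(1-\phi_R)=\big[\mu_n^m(1-\chi)\big]^l\,\mu_n^{j-lm}\,(1-\phi_R).$$
The norm of the right side is at most $C2^{-l}\le C2^{-n/(4m)}$. Since $n/m\ge c\min(R^\beta,n)$, the first bound follows.

For the second, take $j=\lceil tn\rceil$ and let $n\to\infty$. The norm is lower semicontinuous under weak convergence. ∎

**Lemma 4.** *Let $F=\mu_n^j$ with $j\ge n/4$, or $F=G_t$ with $t\ge1/4$. For every finite signed measure $\Lambda$,*
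$$\|\Lambda F\|\le C\sum_{i\ge0}e^{-c2^{i\beta}}\|\Lambda\phi_{2^i}\|+Ce^{-cn}\|\Lambda\|.$$
*For $F=G_t$ the last term can be omitted, and therefore $\|\Lambda G_t\|\le C\|\Lambda\|_{-k}$ for each fixed $k$.*

*Proof.* Let $J\ge0$ be the least integer with $2^{J\beta}\ge n$, and write
$$F=F\phi_1+\sum_{i=1}^JF(\phi_{2^i}-\phi_{2^{i-1}})+F(1-\phi_{2^J}).$$
By Lemma 3, the $i$-th summand has norm at most $Ce^{-c2^{i\beta}}$, and the last term has norm at most $Ce^{-cn}$. The $i$-th summand is unchanged by multiplication by $\phi_{2^{i+1}}$. Multiplying the identity by $\Lambda$ gives the bound.

For $F=G_t$ we may let $n\to\infty$. The last assertion then follows from (2.1). ∎

## 4. Proof of Theorem 1

**(a)** We may assume $n\ge2(s+1)$. In any commutative ring,
$$x^n-\sum_{j=0}^s\binom nj(x-y)^jy^{n-j}=(x-y)^{s+1}\sum_{l=0}^{n-s-1}\binom{n-1-l}{s}x^ly^{n-s-1-l}.$$
This follows by induction on $s$, using $x^l=y^l+(x-y)\sum_{i<l}x^iy^{l-1-i}$. The coefficients on the right add up to $\binom n{s+1}\le n^{s+1}$.

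Take $x=\mu_n$ and $y=G_{1/n}$, so that $x-y=\Delta_n/n$. Each probability measure $x^ly^{n-s-1-l}$ has a factor $F$ as in Lemma 4. Also
$$\Delta_n^{s+1}\phi_R=(\Delta_n\phi_{2R})^{s+1}\phi_R,\qquad \|\Delta_n\|\le2n .$$
So the left side of (1.1) is at most
$$C\sum_{i\ge0}e^{-c2^{i\beta}}v_n(2^i)^{s+1}+Ce^{-cn}.\tag{4.1}$$
Now (2.1) gives (1.1).

For $n\ge4$, two applications of Lemma 4 give
$$\|\Delta_n(G_{1-1/n}-G)\|\le\|\Delta_nG_{1/2}\|\,\|G_{1/2-1/n}(1-G_{1/n})\|\le Cw_{n,k}/n.$$
Together with (1.1) for $s=1$, this proves (1.2).

**(b)** Put $E=\exp(-H_R/n)$ and $U=\Delta_n\phi_{2R}E$. By (2.1), (2.3) and $\eta\le1$, we have $\|E-1\|\le C\eta$ and $\|U\|\le C\eta$.

On the support of $\hat\phi_R$ we have $\hat\mu_n=e^{\psi/n}(1+\hat U/n)$. Therefore
$$(\mu_n^n-G)\phi_R=G\phi_R\big[(1+U/n)^n-1\big]=\Delta_nG\,\phi_R\,E\sum_{j=1}^n\binom njn^{-j}U^{j-1}.$$
The sum differs from $1$ by at most $\sum_{j\ge2}\|U\|^{j-1}/j!\le C\eta$ in norm. Hence
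$$\|(\mu_n^n-G-\Delta_nG)\phi_R\|\le C\eta\,\ell_n .$$

It remains to treat the factor $1-\phi_R$. From $\eta\le1$ we get $R^\beta\le n$ and $\|\Delta_nG_{1/2}\|\le Cw_{n,k}\le C$. Applying Lemma 3 to $\mu_n^n$, $G$ and $G_{1/2}$ gives
$$\|(\mu_n^n-G-\Delta_nG)(1-\phi_R)\|\le Ce^{-cR^\beta}.\qquad∎$$

## 5. Proof of Theorem 2

The norming is now scalar. For $u>-1$ and $z\in\mathbb R^d$ put
$$\Gamma_n^{u,z}=n\big(G_{(1+u)/n}\,\delta_{z/n}-G_{1/n}\big).$$
Differentiating along the segment from $(0,0)$ to $(u,z)$ gives
$$\Gamma_n^{u,z}(f)=\int_0^1\big(G_{(1+tu)/n}\,\delta_{tz/n}\big)(u\mathcal Lf+z\cdot\nabla f)\,dt.\tag{5.1}$$
In particular $\|\Gamma_n^{u,z}\|_{-2}\le C(|u|+|z|)$.

**Lemma 5.** *If $\epsilon:=\sup_{|\xi|\le1}|\widehat{G_{1+u}\delta_z}(\xi)-\hat G(\xi)|$ is sufficiently small, then $|u|+|z|\le C\epsilon$.*

*Proof.* On the unit ball, $|e^{u\psi(\xi)+iz\cdot\xi}-1|\le C\epsilon\le1/2$. The exponent is continuous and vanishes at 0, so it is the principal logarithm. Thus $|u\psi(\xi)+iz\cdot\xi|\le C\epsilon$. The real part bounds $u$, by (F3). The imaginary part then bounds $z$. ∎

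Let $x_n$ denote any of the four sequences in (1.3).

**Step 1. For each fixed $R\ge1$, we have $v_n(R)\le C_Rx_n$ for all large $n$.**

For $x_n=w_{n,k}$ this is (2.1). For $x_n=\ell_n$ it follows from $\Delta_n\phi_R=\Delta_nG\exp(-H_R)\phi_R$.

For the other two sequences put $V=(\mu_n^n-G)\exp(-H_R)$. By Lemma 2, $\|V\|\le1/2$ for large $n$. On the ball $|\xi|\le2R$ we have $\hat\mu_n^n=e^\psi(1+\hat V)$.

The functions $\hat\mu_n$ and $e^{\psi/n}(1+\hat V)^{1/n}$ are continuous $n$-th roots of this zero-free function, and both equal 1 at the origin. So they agree on the ball, and
$$\Delta_n\phi_R=V\phi_R\,G_{1/n}\sum_{i\ge1}n\binom{1/n}{i}V^{i-1}.$$
Since $n\big|\binom{1/n}i\big|\le1$, (2.1) gives
$$v_n(R)\le2\|V\phi_R\|\le C_R\|\mu_n^n-G\|_{-j}\le C_RD_n.$$

**Step 2. If $v_n(1)=O(r_n)$, then**
$$v_n(2^i)\le C2^{iK}r_n\qquad\text{for all }n\ge1,\ i\ge0,\tag{5.2}$$
**where $K$ depends only on $d$ and $(r_n)$.**

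Let $m=\lceil n/17\rceil$ and $\lambda=a_m/a_n$. Admissibility gives $r_m\le C_1r_n$, with $C_1$ depending only on $(r_n)$. By (F3), $\lambda\le1/4$ for large $n$.

The map $T(x)=\lambda x+(b_m-b_n)/a_n$ sends $\mu_m$ to $\mu_n$. By (F3), it sends $G_{1/m}$ to $G_{(1+u)/n}\delta_{z/n}$ for some $u>-1$ and $z$ depending on $n$. Writing $T_\#$ for the image measure, we get
$$\Delta_n=\frac nm\,T_\#\Delta_m+\Gamma_n^{u,z}.\tag{5.3}$$
For $|\xi|\le1$ and large $n$ it follows that
$$\big|\widehat{G_{1+u}\delta_z}(\xi)-\hat G(\xi)\big|\le\big|\hat\Gamma_n^{u,z}(\xi)\big|\le v_n(1)+17v_m(1)\le Cr_n .$$
By Lemma 5, $|u|+|z|\le Cr_n$.

Next, $\|(T_\#\Delta_m)\phi_R\|=\|\Delta_m\phi_{\lambda R}\|\le\|\phi\|\,v_m(R/2)$, because $\lambda R\le R/4$. So (5.3), (5.1) and (2.1) give, for $R\ge2$ and all large $n$,
$$v_n(R)\le17\|\phi\|\,v_m(R/2)+CR^2r_n .$$
The threshold for $n$ does not depend on $R$. Since $v_n(R)\le2n\|\phi\|$, the inequality holds for all $n$ after enlarging $C$.

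Put $V_i=\sup_nv_n(2^i)/r_n$. Then $V_0<\infty$ and $V_i\le17\|\phi\|C_1V_{i-1}+C4^i$. Induction gives (5.2) for any integer $K\ge2$ with $2^K\ge34\|\phi\|C_1$.

**Step 3. Conclusion.** Take $k_0=K+1$. Each of the four sequences satisfies
$$x_n\le C\sum_{i\ge0}2^{-ik_0}v_n(2^i)+Ce^{-cn}.\tag{5.4}$$
For the first two this follows from (4.1) with $s=0$, for $\ell_n$ from Lemma 4, and for $w_{n,k}$ from (2.2).

Suppose that one sequence is $O(r_n)$. Steps 1 and 2 give (5.2), and then (5.4) shows that all four are $O(r_n)$. The formula for $D_n$ follows from (1.2).

Suppose in addition that one sequence is $o(r_n)$ along a subsequence. By Step 1, $v_n(2^i)=o(r_n)$ along it for each fixed $i$. By (5.2), dominated convergence applies to (5.4) divided by $r_n$. So all four sequences are $o(r_n)$ along that subsequence. ∎

**Proof of the Corollary.** For (i) we may assume $\rho\le1$. Theorem 2 gives $w_{n,k}=O(n^{-\rho})$ for some $k\ge2$. Apply Theorem 1(b) with $R=n^{\rho/(2k)}$.

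For (ii), scaling gives $\ell_n=n\|(\mu-G)G_n\|$. Either side of the equivalence implies (A) and (P), so Theorem 2 applies. ∎

## 6. Proofs of Theorems 3(a), 4 and 5

We use the notation of Section 1.4. Write $a=a_n$ and $h=b_n/a$, where $b_n=\mathbb E[X;|X|\le a]$. For a function $g$ put
$$g^\circ(x)=g(x)-g(0)-x\cdot\nabla g(0)\,\mathbf 1_{|x|\le1},\qquad \mathcal E_n(g)=n\,\mathbb E\,g^\circ(X/a)-\int g^\circ\,d\Pi .$$
Note that $\int g^\circ d\Pi=\mathcal Lg(0)$.

### 6.1 One summand

**Lemma 6.** *Suppose $h\to0$, and put $s_n=n^{-1}(1+n|h|)^2$. Uniformly for $|f|_6\le1$, with $g=f(\cdot-h)$,*
$$\Delta_n(f)=\mathcal E_n(g)-\frac1{2n}(\mathcal L+nh\cdot\nabla)^2f(0)+o(s_n)=\mathcal E_n(g)+O(s_n).$$

*Proof.* By the definitions of $b_n$ and $\mathcal E_n$,
$$n(\mu_n(f)-f(0))=n\big[f(-h)-f(0)+h\cdot\nabla f(-h)\big]+\mathcal Lf(-h)+\mathcal E_n(g).$$
The first term on the right is $-\frac n2(h\cdot\nabla)^2f(0)+O(n|h|^3)$. The second is $\mathcal Lf(0)-h\cdot\nabla\mathcal Lf(0)+O(|h|^2)$. On the other hand,
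$$n(G_{1/n}(f)-f(0))=\mathcal Lf(0)+\tfrac1{2n}\mathcal L^2f(0)+O(n^{-2}).$$
Subtract, and use $n|h|^3+|h|^2+n^{-2}\le Cs_n(|h|+1/n)$. ∎

We shall also use the following observation.

**Lemma 7.** *Assume (P). Let $t_n\to0$ with $|t_n|\ge cn^{-C}$. Suppose that $\Delta_n(f)/t_n$ converges uniformly for $|f|_6\le1$, and put $P=\lim\hat\Delta_n/t_n$. Then $\Phi_P\in L^1$ and $(\mu_n^n-G)/t_n\to\Phi_P$ in norm.*

*Proof.* We have $w_{n,6}=O(|t_n|)$, so (A) holds. By Lemma 4, $\Delta_nG/t_n$ is a Cauchy sequence in $L^1$. Its limit has Fourier transform $Pe^\psi$. Now apply (1.2). ∎

### 6.2 Proof of Theorem 3(a)

Under (T), $\|\tau_r\|\le Cr^{-\alpha}\min(1,r^{-\gamma})$ for all $r>0$. For $u\in C^1$ write $u_r(\theta)=u(r\theta)$. For $0<s<t$, Fubini's theorem gives
$$\int_{s<|x|\le t}u\,d(\mu-\Pi)=\tau_s(u_s)-\tau_t(u_t)+\int_s^t\tau_r(\partial_ru_r)\,dr.\tag{6.1}$$

**The centring.** Apply (6.1) to $u(x)=x$. If $\alpha<1$, we may let $s\to0$ and obtain
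$$nh-\kappa=\frac na\int_{|x|\le a}x\,d(\mu-\Pi)=O\Big(a^{-\gamma}+a^{\alpha-1}\int_0^a\|\tau_r\|\,dr\Big)=O\big(e_n+n^{-(1-\alpha)/\alpha}\big).\tag{6.2}$$
If $\alpha=1$, (6.1) with $s=1$ shows that $b_n-\bar\nu\log n$ converges. If $\alpha>1$, then $b_n\to\mathbb EX$. In all cases $h\to0$ and $s_n=O(\sigma_n)$.

**The tail term.** Since $a^\alpha=n$, scaling of $\Pi$ gives
$$\mathcal E_n(g)=n\int g^\circ(x/a)\,(\mu-\Pi)(dx).$$
Let $|g|_2\le1$ and $N>a$, and put $u(x)=g^\circ(x/a)$. We split the integral into three regions.

* On $|x|\le a$ we have $|u_r|\le Cr^2/a^2$ and $|\partial_ru_r|\le Cr/a^2$. Use (6.1) with $s\to0$.
* On $a<|x|\le N$ we have $|u_r|\le2$ and $|\partial_ru_r|\le C/a$. Use (6.1) again.
* On $|x|>N$ use $|u|\le2$ and $(\mu+\Pi)\{|x|>N\}\le CN^{-\alpha}$.

This gives
$$|\mathcal E_n(g)|\le Cn\Big(a^{-2}\int_0^ar\|\tau_r\|\,dr+a^{-q}+a^{-1}\int_a^Nr^{-q}dr+N^{-\alpha}\Big).\tag{6.3}$$
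If $q>1$, let $N\to\infty$. If $q\le1$, take $N=a^{1/(1-\gamma)}$, so that $a^{-1}N^{1-q}=N^{-\alpha}$ and $nN^{-\alpha}=n^{-\gamma/(1-\gamma)}$. In each case (6.3) gives $|\mathcal E_n(g)|\le Ce_n$.

By Lemma 6, $w_{n,6}\le C(e_n+\sigma_n)$. Hence (A) holds, and Theorem 1(a) proves Theorem 3(a). ∎

**Deduction of Theorem 1.1 of [LXY].** Their hypotheses imply (T) and (P). They also force the support of $\nu$ to span $\mathbb R^d$, because their tail assumption places $X$ in that span. Rescale $X$ so that their scale constant equals 1. By Lemma 4, $\|G\delta_y-G\|\le C|y|$. So it suffices to bound the shift between their centring and ours, after allowing for the translation $\kappa$ of the limit when $\alpha\ne1$.

* For $\alpha=1$ the normalisations coincide.
* For $\alpha>1$ the shift has size $\frac na\big|\int_{|x|>a}x\,d(\mu-\Pi)\big|=O(a^{-\gamma})=O(e_n)$.
* For $\alpha<1$ the shift is (6.2). It vanishes under their symmetry condition, which gives $\int\theta\,\tau_r(d\theta)=0$ for all $r$.

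These are exactly their bounds.

### 6.3 Proof of Theorem 4

Suppose first that $q>2$. Then $r\|\tau_r\|$ is integrable on $(0,\infty)$, and (6.1) gives
$$\Sigma=2\int_0^\infty r\int\theta\theta^{\mathsf T}\tau_r(d\theta)\,dr.$$
For $|g|_3\le1$ and $r\le a$, the function $u$ above satisfies
$$\partial_ru_r(\theta)=a^{-2}r\,\theta^{\mathsf T}\nabla^2g(0)\theta+O(a^{-3}r^2).$$
By dominated convergence, $a^{-1}\int_0^ar^2\|\tau_r\|dr\to0$. The boundary term and the region $|x|>a$ contribute $O(na^{-q})$ to $\mathcal E_n(g)$. Since $h\to0$, we obtain, uniformly for $|f|_6\le1$,
$$\mathcal E_n(f(\cdot-h))=\frac n{2a^2}\operatorname{tr}\big(\Sigma\nabla^2f(0)\big)+o(n/a^2).$$
This applies in the second and fourth rows of the table, where $n/a^2=\sigma_n$. In the first and third rows, $\mathcal E_n=O(e_n)=o(\sigma_n)$.

By the estimates on the centring in Section 6.2, $(n\sigma_n)^{-1}(\mathcal L+nh\cdot\nabla)^2f(0)$ converges uniformly. Its limits in the four rows are, in order,
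$$(\mathcal L+\kappa\cdot\nabla)^2f(0),\qquad(\mathcal L+b\cdot\nabla)^2f(0),\qquad(\bar\nu\cdot\nabla)^2f(0),\qquad(b\cdot\nabla)^2f(0).$$
So Lemma 6 shows that $\Delta_n(f)/\sigma_n$ converges uniformly. Taking $f(x)=e^{i\xi\cdot x}$ gives the stated $P$. Lemma 7 completes the proof. ∎

### 6.4 Proof of Theorem 5

Let $\Theta$ have law $\nu/\|\nu\|$, and let $\varrho>0$ be independent of $\Theta$ and have a density. Then the law of $\varrho\Theta$ satisfies (P). Indeed, $d$ independent copies of $\Theta$ are linearly independent with positive probability, and given such values, $\sum_{i\le d}\varrho_i\Theta_i$ has a density. The law in Theorem 5 dominates a multiple of such a law, so it satisfies (P).

Both $L$ and $|\varepsilon|L$ are slowly varying, and $(a_n)$ is regularly varying with index $1/\alpha$. For $as\ge r_0$ put
$$J_a(s):=\frac{L(as)/L(a)-1}{\varepsilon(a)}=\int_1^s\frac{\varepsilon(at)L(at)}{\varepsilon(a)L(a)}\,\frac{dt}t .$$
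The uniform convergence theorem and Potter's bounds [BGT, Theorems 1.2.1 and 1.5.6] give $J_a(s)\to\log s$ and $|J_a(s)|\le C_\delta\max(s^\delta,s^{-\delta})$ for every $\delta>0$.

Since $nL(a)=a^\alpha$, for $|g|_2\le1$ we have
$$\mathcal E_n(g)=\varepsilon(a)\int_{|x|>r_0/a}g^\circ(x)J_a(|x|)\,\Pi(dx)+O(na^{-2}+a^{\alpha-2}).$$
Here $|g^\circ(x)|\le C\min(1,|x|^2)$. Take $\delta<\min(\alpha,2-\alpha)$. By dominated convergence, the integral tends to $\int g^\circ\log|x|\,d\Pi$ uniformly in $g$. For $g=f(\cdot-h)$ with $|f|_6\le1$, replacing $g$ by $f$ changes this last integral by $O(|h|)$.

Also $|b_n|\le C_\delta a^{\max(1-\alpha,0)+\delta}$ for every $\delta>0$. So $h$, $s_n$, $na^{-2}$ and $a^{\alpha-2}$ are all $O(n^{-c})$, and hence $o(|\varepsilon(a_n)|)$. Lemmas 6 and 7, with $t_n=\varepsilon(a_n)$, give the convergence.

Finally, $P\not\equiv0$, because $\operatorname{Re}P(\lambda\xi)=\lambda^\alpha\big(\operatorname{Re}P(\xi)-\log\lambda\,\operatorname{Re}\psi(\xi)\big)$. ∎

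## 7. Proof of Theorem 3(b)

Put $r_n=e_n+\sigma_n$, which is admissible. All our examples have the form $X=\varrho\Theta$ of Section 6.4, with
$$\mathbb P(\varrho>r)=\|\nu\|\,\big(r^{-\alpha}+t(r)\big)\qquad(r\ge r_0).$$
Here $r_0\ge1$ is large, $t(r)=O(r^{-q})$, and the remaining mass of $\varrho$ has a density on $(0,r_0)$. Then $\tau_r=t(r)\nu$ for $r\ge r_0$, so (T) and (P) hold.

### 7.1 What a better norming would imply

Suppose that some scalar norming, whose associated objects we denote by primes, gives $D_n'=o(r_n)$. By Theorem 2, $\|\Delta_n'\|_{-k}=o(r_n)$ for some $k\ge6$.

Let $T(x)=\lambda_nx+y_n$ be the change of normalisation that sends $\mu_n'$ to $\mu_n$. By (F3), it sends $G_{1/n}$ to $G_{(1+u_n)/n}\delta_{z_n/n}$, where $1+u_n=\lambda_n^\alpha$. Total variation is invariant under affine bijections, so $\|\mu_n^n-G_{1+u_n}\delta_{z_n}\|=D_n'$. Hence
$$\|G_{1+u_n}\delta_{z_n}-G\|\le D_n+D_n'=O(r_n).$$
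Lemma 5 gives $|u_n|+|z_n|=O(r_n)$. In particular $\lambda_n\to1$.

Now $\Delta_n=T_\#\Delta_n'+\Gamma_n^{u_n,z_n}$. By (5.1),
$$\Delta_n(f)=u_n\mathcal Lf(0)+z_n\cdot\nabla f(0)+o(r_n)\qquad\text{uniformly for }|f|_k\le1.\tag{7.1}$$
Suppose that $t_n\asymp r_n$ and that $\hat\Delta_n/t_n\to P$ pointwise. Passing to a subsequence in (7.1) gives
$$P(\xi)=u\psi(\xi)+iz\cdot\xi\qquad\text{for some }u\in\mathbb R,\ z\in\mathbb R^d.\tag{7.2}$$
In the same way, a pointwise limit of $\operatorname{Re}\hat\Delta_n/t_n$ must be a multiple of $\operatorname{Re}\psi$.

We contradict these conclusions in three cases. They are exhaustive: either $e_n=O(\sigma_n)$ or $\sigma_n=o(e_n)$, and the latter forces $q\le2$.

### 7.2 The case $e_n=O(\sigma_n)$

Take $t=0$. Then (T) holds for every $\gamma$, so by Section 6.3, $\hat\Delta_n/\sigma_n$ converges to the function $P$ of Theorem 4.

Let $\alpha\ge1$. Then $P$ is positively homogeneous of degree 2. We can arrange that $P\not\equiv0$. In the third row of the table this is automatic. In the other rows, spread the remaining mass of $\varrho$ uniformly over either $(0,r_0)$ or $(r_0/4,3r_0/4)$. The two choices give the same $b$ and different $\Sigma$, so one of them has $P\not\equiv0$. This contradicts (7.2), whose right side is $o(|\xi|^2)$ at infinity.

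Let $\alpha<1$. Then $P=-\psi_0^2/2$, where $\psi_0(\xi)=\psi(\xi)+i\kappa\cdot\xi$ is positively homogeneous of degree $\alpha$ and vanishes only at 0. In particular $D_n\asymp\sigma_n$ by Theorem 4, including in the exceptional case.

Comparing powers along rays, (7.2) forces $\alpha=1/2$, $u=0$ and $\psi_0(\xi)^2=-2iz\cdot\xi$. Since $\psi_0$ vanishes only at 0, this requires $d=1$. Writing $\nu_\pm=\nu(\{\pm1\})$, we then have
$$\psi_0(1)=-\sqrt\pi\,\big(\nu_+e^{-i\pi/4}+\nu_-e^{i\pi/4}\big),\qquad \operatorname{Re}\big(\psi_0(1)^2\big)=2\pi\nu_+\nu_- .$$
So $\nu_+\nu_-=0$. This is the exceptional case of the theorem.

### 7.3 The case $\sigma_n=o(e_n)$ and $1<q\le2$

Take $t(r)=r^{-q}$. Let $\Pi_q$ be defined like $\Pi$, with $q$ in place of $\alpha$. By Lemma 6, together with $h\to0$ and $\mathcal E_n=O(e_n)$,
$$\operatorname{Re}\hat\Delta_n(\xi)=a^{-\gamma}\int_{|x|>r_0/a}\big(\cos(\xi\cdot x)-1\big)\,\Pi_q(dx)+O(na^{-2})+o(e_n).$$
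For $q<2$ the integral converges as $a\to\infty$. For $q=2$ it equals $-\log a\int(\xi\cdot\theta)^2\nu(d\theta)+O(1)$. In both cases
$$\operatorname{Re}\hat\Delta_n(\xi)/e_n\to-c\int|\xi\cdot\theta|^q\,\nu(d\theta),\qquad c>0 .$$
This limit is nonzero and homogeneous of degree $q\ne\alpha$. It is therefore not a multiple of $\operatorname{Re}\psi$, a contradiction.

### 7.4 The case $\sigma_n=o(e_n)$ and $q\le1$

Here we make the tail oscillate at wavelength of order $a_n$, far beyond distance $a_n$.

Choose a rapidly increasing sequence $n_j$, and write $a_{(j)}=n_j^{1/\alpha}$. Let $y_j$ be the largest multiple of $\pi$ not exceeding $a_{(j)}^{\gamma/(1-\gamma)}$. Let $x_j$ be the largest multiple of $\pi$ not exceeding $\sqrt{y_j}$, and put $I_j=[x_j,y_j]$. We choose the $n_j$ so that $x_j\ge\pi$ and the intervals $a_{(j)}I_j$ are disjoint and lie beyond $r_0$. Define
$$t(r)=\frac\alpha2\,r^{-q}\sin(r/a_{(j)})\quad\text{on }a_{(j)}I_j,\qquad t(r)=0\quad\text{elsewhere}.$$

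The function $t$ is continuous and piecewise $C^1$. On $a_{(j)}I_j$ we have $1/a_{(j)}\le r^{\gamma-1}$, so
$$|t'(r)|\le\frac\alpha2\big(r^{-q+\gamma-1}+qr^{-q-1}\big)\le\alpha r^{-1-\alpha}.$$
Hence $r^{-\alpha}+t(r)$ is nonincreasing, and the law is well defined.

Let $\chi_j$ be smooth, supported in $I_j$ and equal to 1 on $[x_j+1,y_j-1]$, with derivatives of each order bounded uniformly in $j$. For $n=n_j$ and $a=a_{(j)}$ put
$$F_j(s)=-\chi_j(s)\cos s,\qquad g_j(x)=F_j(|x|),\qquad f_j=g_j(\cdot+h).$$
The norms $|f_j|_k$ are bounded, and $f_j$ vanishes on a ball about 0 whose radius tends to infinity. So $\nabla f_j(0)=0$ for large $j$, and $\mathcal Lf_j(0)\to0$. By (7.1), $\Delta_n(f_j)=o(e_n)$.

On the other hand, (6.1) gives
$$\mathcal E_n(g_j)=\frac{n\|\nu\|}{a}\int F_j'(r/a)\,t(r)\,dr=\frac{\alpha\|\nu\|}2\,a^{-\gamma}\Big(\int_{I_j}s^{-q}\sin^2s\,ds+O(1)\Big).$$
If $q=1$, this is $\asymp a^{-\gamma}\log a\asymp e_n$. If $q<1$, it is
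$$\asymp a^{-\gamma}y_j^{1-q}\asymp a^{-\alpha\gamma/(1-\gamma)}=e_n.$$
By Lemma 6, $\Delta_n(f_j)\asymp e_n$ along $n=n_j$. This contradiction completes the proof. ∎
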